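\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Pmf}{P^{\rm mf}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\title[Critical Potts models with weak Kac interactions]{First-order phase transition in critical Potts models under arbitrarily weak Kac interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

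\begin{document}

\begin{abstract}
The nearest-neighbor Potts model on $\Z^2$ with $Q=3$ or $4$ colors has a continuous phase transition. We add a ferromagnetic Kac interaction of range $\ga^{-1}$ and total strength $\eps$, and prove that for every $\eps>0$ the transition is first order once $\ga$ is small. It suffices that $\eps$ exceed, by a logarithmic factor, the inverse critical susceptibility of a box of side $\ga^{-1}$. In terms of the critical exponents of the three-state model, this condition reads $\eps\ge\ga^{26/15+o(1)}$, and the magnetization jumps by $\eps^{1/13+o(1)}$. The result holds for the exponential kernel and for a periodic kernel of finite range. For all $d\ge2$ and $Q\ge3$, we also show that the transition induced by these kernels in any subcritical nearest-neighbor model is first order for small $\ga$.
\end{abstract}
\maketitle

\section{Introduction}

The ferromagnetic $Q$-state Potts model is a classical test for the Landau theory of phase transitions. For $Q\ge3$ its symmetry allows a cubic term in the free energy, and mean field theory predicts a first order transition \cite{Wu}. In the plane, fluctuations can defeat this prediction. In agreement with Baxter's computation \cite{Ba}, the transition of the nearest-neighbor model on $\Z^2$ is continuous for $Q\le4$ \cite{DST} and discontinuous for $Q>4$ \cite{DGHMT}.

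Away from the solvable case, first order transitions have been established when some parameter is large: the number of colors \cite{KS}, the dimension \cite{BC}, or the range of the interaction \cite{BCC,GM}. Gobron and Merola \cite{GM} treated finite-range Kac potentials for all $d\ge2$ and $Q\ge3$. They observed that for $d=2$, $Q=3$ the order of the transition should then change at some critical range, and simulations support this picture \cite{Qian}. In \cite{BCC,GM} the interaction as a whole is spread out, and the system is close to the Curie--Weiss model. These works leave open where the change of order occurs between the Kac model and the nearest-neighbor one.

We show that, as $\ga\to0$, it occurs at the nearest-neighbor end. Consider the interaction
\[
\one\{x,y\text{ are neighbors}\}+\eps K_\ga(x,y),\qquad \sum_yK_\ga(x,y)=1,
\]
where $K_\ga$ has range of order $\ga^{-1}$. For $d=2$ and $Q\in\{3,4\}$ we prove that the transition is first order for all $\eps\ge\eps_\ga$, where $\eps_\ga$ vanishes as a power of $\ga$. Two features of the result deserve comment.

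\begin{itemize}
\item The continuous transitions of the solvable models are unstable within the class of ferromagnetic pair interactions. They are destroyed by finite-range perturbations of arbitrarily small total strength, which respect the symmetry between colors.
\item Up to a logarithmic factor, $\eps_\ga$ is the threshold predicted by scaling. It is the strength at which the Kac energy of a critical fluctuation of size $\ga^{-1}$ is of order one, as in Sak's criterion \cite{Sak}.
\end{itemize}

The system is therefore not close to the Curie--Weiss model. We perturb around a Lebowitz--Penrose limit \cite{LP} whose reference system is itself almost critical. The instability of critical points under weak interactions of infinite range is an old theme; see \cite{CPO}. Three further ingredients are needed here. First, the cubic term of the reference system is of order one in the natural units, uniformly up to the critical point. For this we use the near-critical theory of Duminil-Copin and Manolescu \cite{DM}. Second, the corrections to mean field are of order one per volume $\ga^{-d}$. For this we combine the Gaussian representation of the Kac interaction \cite{KUH} with chessboard estimates \cite{FILS,KS}. Third, a percolation argument shows that the phase with small magnetization has no magnetization at all, so that the jump takes place at the critical point itself.

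The results have limits. We do not prove that the transition is continuous for $0<\eps\ll\eps_\ga$, so the optimality of the threshold remains a prediction. Nor do we decide the order of the transition for the nearest-neighbor model in $d\ge3$. Finally, our kernels must be reflection positive. One of them is translation invariant with exponential tails, and the other has finite range but is only periodic.

Section 2 contains the model and the results. Section 3 introduces the scales and the contours. In Section 4 we state the intermediate results and deduce the main theorems. Sections 5 and 6 study the reference model and its mean field functional. Section 7 proves the large deviation estimates, and Section 8 the Peierls estimate. The appendices deal with the kernels and with the planar reference model.

\section{Model and main results}

\noindent{\bf Spins.} Let $d\ge2$ and let $Q\ge3$ be an integer. Each $x\in\Z^d$ carries a color $\sigma_x\in\{1,\dots,Q\}$. Let $u_1,\dots,u_Q$ be the canonical basis of $\R^Q$, and put
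\[
E=\Big\{h\in\R^Q:\sum_ah_a=0\Big\},\qquad b=\sqrt{1-1/Q},\qquad e_a=\frac1b\Big(u_a-\frac1Q\sum_{a'}u_{a'}\Big).
\]
The $e_a$ are unit vectors of $E$. The vector spin $\xi_x=be_{\sigma_x}$ satisfies $\xi_x\cdot\xi_y=\one\{\sigma_x=\sigma_y\}-1/Q$, and $h\cdot\xi_x=h_{\sigma_x}$ for $h\in E$. We use the Euclidean norm on $E$ and the sup norm on $\Z^d$, and write $\La_r=[-r,r)^d\cap\Z^d$.

\medskip\noindent{\bf Kac potentials.} The kernel $K=K_\ga$ is either the \emph{exponential kernel}
\[
K(x,y)=\tanh(\ga/2)^d\,e^{-\ga|x-y|_1},
\]
or the \emph{block kernel}
\[
K(x,y)=\ell^{-d}\prod_{r=1}^dk\big(\lfloor x_r/\ell\rfloor-\lfloor y_r/\ell\rfloor\big),\qquad\ell=\lfloor1/\ga\rfloor,
\]
where $k(0)=\frac12$, $k(\pm1)=\frac14$, and $k=0$ otherwise. The block kernel has range at most $2/\ga$. For $\beta,\ka\ge0$ the formal Gibbs weight is
\begin{equation}\label{weight}
\exp\Big\{\sum_{\{x,y\}}\big(\beta\,\one\{|x-y|_1=1\}+\ka K(x,y)\big)\one\{\sigma_x=\sigma_y\}\Big\}.
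\end{equation}
The case $\ka=0$ is the \emph{reference model}, and $\beta_0$ denotes its critical point.

\medskip\noindent{\bf Bonds and phases.} Given $\sigma$, join neighbors of equal color by a \emph{short bond} with probability $1-e^{-\beta}$. Join any two sites $x,y$ of equal color by a \emph{Kac bond} with probability $1-e^{-\ka K(x,y)}$. All choices are independent. The bonds form the random-cluster model, whose free and wired measures we denote by $\PP^0$ and $\PP^1$. Let $\theta_x=\PP^1(x\lr\infty)$. The magnetization $m(\beta,\ka)$ is the spatial average of $\theta_x$, and
\[
\ka_c(\beta)=\inf\{\ka:m(\beta,\ka)>0\}.
\]

We use the standard properties of these measures \cite{Gr}. They are ergodic and increase with $\beta$ and $\ka$. The function $m$ is upper semicontinuous, and connection probabilities under $\PP^0$ are lower semicontinuous. By convexity of the pressure, $\PP^0=\PP^1$ for all but countably many $\ka$ at fixed $\beta$. In particular,
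\begin{equation}\label{free}
\PP^0\text{ has almost surely an infinite cluster when }\ka>\ka_c(\beta).
\end{equation}

\begin{defin}
$(\beta,\ka)$ is a \emph{first order point} if $m(\beta,\ka)>0$ and $\PP^0$ has no infinite cluster.
\end{defin}

At such a point $\ka=\ka_c(\beta)$. The free state and the $Q$ monochromatic states are $Q+1$ mutually singular DLR measures, since the spatial average of $\xi$ equals $0$ in the first and $mbe_a$ in the others. There is also a latent heat: $\PP^0$ and $\PP^1$ are ordered and distinct, so some bond has different densities under them.

\medskip\noindent{\bf Main results.} For $d=2$, let $\pi(r)$ be the probability that $0\lr\La_r^c$ in the reference model at $\beta_0$, with wired boundary conditions on $\La_r$. The quantity $r^2\pi(r)^2$ is the order of the critical susceptibility of a box of side $r$. Put
\[
r_\eps=\min\{r\ge1:r^2\pi(r)^2\ge1/\eps\},\qquad\beta_c=\inf\{\beta:m(\beta,\beta\eps)>0\}.
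\]

\begin{thm}\label{main}
Let $d=2$ and $Q\in\{3,4\}$. There are $c,C,C_1,\bar\ga>0$ such that, if $\ga<\bar\ga$ and
\begin{equation}\label{epsga}
\eps\ge\eps_\ga:=\frac{\ga^2\,(\log\ga^{-1})^{C_1}}{\pi(\lceil\ga^{-1}\rceil)^2},
\end{equation}
then $(\beta_c,\beta_c\eps)$ is a first order point, and
\[
c\,\pi(r_\eps)\le m(\beta_c,\beta_c\eps)\le C\,\pi(r_\eps).
\]
\end{thm}

The classical bound $\pi(r)\ge cr^{-1/2}$ shows that $\eps_\ga\to0$. Thus the theorem applies to every fixed $\eps>0$ when $\ga$ is small.

Recent work gives the exact exponents. For $Q=3$, convergence to the conformal loop ensemble \cite{OA} together with \cite{SSW} gives $\pi(r)=r^{-2/15+o(1)}$. For $Q=4$ one has $\pi(r)=r^{-1/8+o(1)}$ \cite{Chen}. With these values, which our proofs do not use, Theorem \ref{main} gives
\[
\begin{array}{lll}
Q=3:\quad&\eps_\ga=\ga^{26/15+o(1)},\quad&m(\beta_c,\beta_c\eps)=\eps^{1/13+o(1)},\\[2pt]
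Q=4:&\eps_\ga=\ga^{7/4+o(1)},&m(\beta_c,\beta_c\eps)=\eps^{1/14+o(1)}.
\end{array}
\]

The same proof gives a result in every dimension. For $\beta<\beta_0$, let $\chi(\beta)$ be $1/Q$ times the mean cluster size of the reference model.

\begin{thm}\label{general}
Let $d\ge2$, $Q\ge3$ and $0\le\beta<\beta_0$. For all small $\ga$, $(\beta,\ka_c(\beta))$ is a first order point, and $\ka_c(\beta)<1/\chi(\beta)$.
\end{thm}

\section{Scales, phase indicators and contours}

There are three lengths $L\ll\ell\ll D$. The first is the correlation length of the reference model, the second is comparable to $\ga^{-1}$, and the third is the scale of the contours.

For $\beta<\beta_0$, let $\bP$ be the joint law of spins and short bonds in the reference model on $\Z^d$. Let $\bP^1_\La$ be this law in $\La$, with color $1$ outside. From now on a \emph{cluster} is made of short bonds only, and $C_x$ is the cluster of $x$. Put
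\[
M_\La=\sum_{x\in\La}\xi_x\cdot e_1,\qquad p(h)=\lim_{r\to\infty}\frac1{|\La_r|}\log\bE\exp\Big(h\cdot\sum_{x\in\La_r}\xi_x\Big),\qquad f(t)=p(te_1).
\]

\begin{defin}\label{scale}
Let $A\ge1$. An integer $L\ge1$ and a number $s>0$ form an \emph{$A$-scale} for $\beta$ if:
\begin{enumerate}
\item[(S1)] $\bP^1_{\La_{2r}}(\La_r\lr\La_{2r}^c)\le Ae^{-r/(AL)}$ for all $r\ge1$;
\item[(S2)] $\bE^1_\De\exp\big(|M_\De|/(As)\big)\le2$ for a cube $\De$ of side $L$;
\item[(S3)] $\bE|C_0|^2\ge s^3/(AL^d)$;
\item[(S4)] $f(t)\le AL^{-d}(st)^{3/2}$ for $t\ge1/s$.
\end{enumerate}
\end{defin}

One should think of $s$ as the volume of a cluster of diameter $L$. We fix $\beta$ and an $A$-scale, and write $\chi=\chi(\beta)$. \emph{All constants depend only on $A$, $d$ and $Q$.} This includes the constants $\delta,\eta,\eta'$ fixed in Theorem \ref{mf} and those implied by $\asymp$.

\medskip\noindent{\bf Cells.} For the block kernel, $\ell$ is already defined. For the exponential kernel, let $\ell=\lfloor a_0/\ga\rfloor$, where the constant $a_0=a_0(\delta)$ is chosen in Appendix A. Put $n=\ell/L$. The \emph{cells} are the sets $B_i=\ell i+[0,\ell)^d$, $i\in\Z^d$. The \emph{block} $B_i^+$ is the concentric cube of side $3\ell$.

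Let $T$ be a torus whose side is a multiple of $6\ell$, and periodize $K$ on $T$. Let $G$ be the law of the centered $E$-valued Gaussian field $\phi$ on $T$ with covariance $\ka K(x,y)\,\mathrm{Id}_E$. If $\bP_T$ is the reference measure on $T$, define
\begin{equation}\label{nu}
\nu_T(d\phi,\sigma)=Z_T^{-1}e^{\langle\phi,\xi\rangle}G(d\phi)\,\bP_T(\sigma),\qquad Z_T=\bE_T\,e^{\frac\ka2\langle\xi,K\xi\rangle}.
\end{equation}
The spin marginal of $\nu_T$ is the model \eqref{weight}. Given $\sigma$, we add the bonds independently of $\phi$.

\medskip\noindent{\bf Phase indicators.} Let $V_0=\{0\}$ and, for $1\le a\le Q$,
\[
V_a=\big\{h\in E:\ \eta\le s|h|\le\eta',\ \big|h/|h|-e_a\big|\le\tfrac1{10}\big\}.
\]
Put $V=V_0\cup\dots\cup V_Q$. These $Q+1$ sets are at mutual distance at least $c/s$.

The \emph{type} $\tau_i\in\{0,\dots,Q\}$ of $B_i$ is the index of the set nearest to the average $\bar\phi_i$ of $\phi$ over $B_i$, ties going to the smallest index. The cell $B_i$ is called
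\begin{itemize}
\item \emph{mixed} if the cells of $B_i^+$ do not all have the same type;
\item \emph{low} if they all have type $0$;
\item \emph{good} if every cluster meeting $B_i$ has diameter at most $\ell/2$, and
\begin{equation}\label{good}
\sum_{y\in B_i:\ \sigma_y=a}|C_y|\le(1+\delta)\chi\ell^d\quad\text{for every color }a;
\end{equation}
\item a \emph{defect} if it is mixed, or if it is low and not good.
\end{itemize}
Each of these events is determined inside $B_i^+$ and is invariant under its reflections.

Let $\nu$ be any subsequential limit, as $T\uparrow\Z^d$, of the joint law of types, spins and bonds. Under $\nu$, the bonds are still independent given the spins. Comparison with free and wired boundary conditions on large boxes shows that the bond marginal of $\nu$ dominates $\PP^0$, and that
\begin{equation}\label{twopoint}
\nu(\xi_x\cdot\xi_y)\le b^2\theta_x\theta_y+o(1)\qquad\text{as }|x-y|\to\infty.
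\end{equation}

\medskip\noindent{\bf Contours.} Put $\Gamma=\lceil(\log\ga^{-1})^2\rceil$ and $D=\Gamma\ell$. The \emph{boxes} are the sets $S=Dj+[0,D)^d$, $j\in\Z^d$. Let $S^+$ be the concentric cube of side $5D$. The box $S$ is \emph{marked} if one of the following holds:
\begin{enumerate}
\item[(M1)] $S^+$ contains a defect;
\item[(M2)] all cells of $S^+$ are good, and a path of bonds inside $S^+$ joins $S$ to a site at distance at least $D$ from $S$;
\item[(M3)] $S^+$ meets the segment joining the endpoints of a bond of length greater than $D$.
\end{enumerate}
Two boxes are $*$-adjacent if their closures meet. The \emph{contours} are the $*$-connected components of marked boxes.

\section{Main steps of the proof}

The mean field pressure and the excess free energy are
\[
\Pmf(\ka)=\sup_{h\in E}\Big(p(h)-\frac{|h|^2}{2\ka}\Big)\ge0,\qquad W(h)=\frac{|h|^2}{2\ka}+\Pmf(\ka)-p(h)\ge0.
\]
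The first step locates the wells of $W$.

\begin{thm}\label{mf}
There are constants $\delta\in(0,\frac12]$ and $0<\eta<1<\eta'$ such that, with $\ka_1=1/((1+2\delta)\chi)$, the following hold.
\begin{enumerate}
\item[(a)] $\chi\asymp s^2/L^d$ and $\Pmf(\ka_1)\asymp\Pmf(2\ka_1)\asymp L^{-d}$. Moreover $\Pmf(\ka)=0$ for $\ka\le c/\chi$.
\item[(b)] If $0<\ka\le\ka_1$ and $h\notin V_1\cup\dots\cup V_Q$, then $W(h)\ge c\big(|h|^2/\ka+\Pmf(\ka)\big)$.
\end{enumerate}
\end{thm}

The second step is a law of large numbers for the reference model.

\begin{thm}\label{lln}
Let $n\ge C$. In the reference model on $B_i^+$, with any spins outside, the cell $B_i$ is good with probability at least $1-Cn^{-d}$.
\end{thm}

Reflection positivity turns these two results into estimates for the full model. Put
\[
P_\ga(\ka)=\lim_T|T|^{-1}\log Z_T,\qquad\zeta_i=\ka\,\ell^{-d}\sum_{x\in B_i}(K\xi)_x.
\]

\begin{thm}\label{ld}
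Let $n\ge C$. For every $\ka>0$,
\begin{equation}\label{pressure}
0\le P_\ga(\ka)\le\Pmf(\ka)+C\ell^{-d}.
\end{equation}
If $0<\ka\le\ka_1$, then:
\begin{enumerate}
\item[(a)] $\nu(B_i\text{ is a defect for all }i\in I)\le(Cn^{-c})^{|I|}$ for every finite $I$;
\item[(b)] $\nu\big(\dist(\zeta_i,V_{\tau_i})^2\big)\le Cs^{-2}n^{-d}$;
\item[(c)] for $\ka=\ka_1$, $\nu(B_i\text{ is low})\le Ce^{-cn^d}$.
\end{enumerate}
\end{thm}

A Peierls argument then gives an alternative.

\begin{thm}\label{alt}
There are constants $C_0$ and $\bar\ga>0$ with the following property. Suppose that
\begin{equation}\label{cond}
\ga<\bar\ga,\qquad\ga L\le(\log\ga^{-1})^{-C_0}.
\end{equation}
Then for each $\ka\in(0,\ka_1]$ at least one of the following holds:
\begin{enumerate}
\item[(i)] for every $r$, $\PP^0(\La_r\lr\La_{r'}^c)\le\frac23$, where $r'$ depends only on $r$, $D$ and $d$;
\item[(ii)] $m(\beta,\ka)\ge c/(\ka s)$.
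\end{enumerate}
For $\ka=\ka_1$, \emph{(ii)} holds.
\end{thm}

By ergodicity, (i) implies that $\PP^0$ does not percolate. By lower semicontinuity, (i) is preserved under limits of the parameters at fixed $D$.

The last step is uniformity in the plane, proved in Appendix B.

\begin{prop}\label{planar}
Let $d=2$ and $Q\in\{3,4\}$. There is an $A$ such that every $\beta\in[0,\beta_0)$ has an $A$-scale with $L=L(\beta)$ and $s=L^2\pi(L)$. The function $\chi$ is continuous and nondecreasing on $[0,\beta_0)$, and diverges at $\beta_0$.
\end{prop}

We now deduce the main results.

\begin{thm}\label{core}
Under \eqref{cond}, $(\beta,\ka_c(\beta))$ is a first order point. Moreover $c/\chi\le\ka_c(\beta)\le\ka_1$ and $m(\beta,\ka_c(\beta))\asymp s/L^d$.
\end{thm}

\begin{proof}
Since (ii) holds at $\ka_1$, we have $\ka_c\le\ka_1$. For $\ka_c<\ka\le\ka_1$, (i) is excluded by \eqref{free}. Upper semicontinuity therefore gives
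\begin{equation}\label{lower}
m(\beta,\ka_c)\ge c/(\ka_cs),
\end{equation}
and in particular $\ka_c>0$. For $0<\ka<\ka_c$, (ii) fails, so (i) holds. Hence (i) holds at $\ka_c$, which is thus a first order point.

By the FKG inequality, the spatial average of $\frac12\xi_x\cdot(K\xi)_x$ in the state of color $1$ is at least $b^2m^2/2$. This average is a subgradient of the convex function $P_\ga$. So \eqref{pressure} gives
\begin{equation}\label{upper}
\tfrac12b^2\ka_c\,m(\beta,\ka_c)^2\le P_\ga(2\ka_c)\le\Pmf(2\ka_c)+C\ell^{-d}.
\end{equation}
If $\Pmf(2\ka_c)=0$, then \eqref{lower} and \eqref{upper} give $\ka_c\ge c\ell^d/s^2\ge cn^d\ka_1$. This is impossible for small $\ga$. By Theorem \ref{mf}(a), $\ka_c\asymp1/\chi\asymp L^d/s^2$. Now \eqref{lower} and \eqref{upper} give $m\asymp s/L^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The pair $L=s=1$ is an $A$-scale for some $A=A(\beta)$. Indeed, (S1) is the exponential decay in wired boxes below $\beta_0$ proved in \cite{DRT}. The other conditions follow from $|\xi_x|\le1$ and $|C_0|\ge1$. Apply Theorem \ref{core}.
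\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $v(r)=r^2\pi(r)^2$. By \eqref{arm} in Appendix B,
\begin{equation}\label{v}
c\,r'/r\le v(r')/v(r)\le(r'/r)^2\qquad(1\le r\le r').
\end{equation}
By Proposition \ref{planar} and Theorem \ref{mf}, $\chi(\beta)\asymp v(L(\beta))$.

Let $\beta_1$ be the smallest $\beta\ge\beta_0/2$ with $\chi(\beta)\ge2/(\beta_0\eps)$. For $\beta\le\beta_1$ we have $\chi(\beta)\le C\max(1,1/\eps)$, so $L(\beta)\le Cr_\eps$ by \eqref{v}. Also, \eqref{epsga} and \eqref{v} give $r_\eps\le C\ga^{-1}(\log\ga^{-1})^{-C_1/2}$. With $C_1=2C_0+2$ and $\ga$ small, \eqref{cond} therefore holds for all $\beta\le\beta_1$. The length $D$ is the same for all of them.

We have $\beta_1\eps\ge1/\chi(\beta_1)>\ka_c(\beta_1)$, so $m(\beta_1,\beta_1\eps)>0$ and $\beta_c\le\beta_1$. Whenever $\beta\le\beta_1$ and $m(\beta,\beta\eps)>0$, Theorem \ref{core} and monotonicity give
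\[
m(\beta,\beta\eps)\ge c\,\pi(L(\beta))\ge c'\pi(r_\eps).
\]
By upper semicontinuity, $m(\beta_c,\beta_c\eps)\ge c'\pi(r_\eps)$. In particular $\beta_c>0$.

For $0<\beta<\beta_c$ we have $\beta\eps<\ka_c(\beta)$, so (i) holds. It then holds at $\beta_c$, and $(\beta_c,\beta_c\eps)$ is a first order point.

Finally, $\beta_c\eps=\ka_c(\beta_c)\ge c/\chi(\beta_c)$. Hence $L(\beta_c)\ge cr_\eps$ by \eqref{v}, and Theorem \ref{core} gives the upper bound on $m$.
\end{proof}

\section{Analysis of the reference model}

In this section a \emph{cube} is a set $Lj+[0,L)^d$, $j\in\Z^d$. Define
\[
\psi(h)=\log\Big(\frac1Q\sum_ae^{h_a}\Big),\qquad g(t)=\psi(te_1).
\]
The function $g$ is convex, with $0\le g(t)\le bt$ for $t\ge0$.

For $t\ge0$, let $\bP^1_{\La,t}$ be $\bP^1_\La$ tilted by $e^{tM_\La}$, and let $\bP_t$ be its infinite volume limit. The field can be represented by bonds to a ghost vertex wired to the boundary, so the usual comparisons between boundary conditions hold. The bond marginal of $\bP^1_{\La,t}$ has density $F_t/\bE^1_\La F_t$ with respect to that of $\bP^1_\La$, where
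\[
F_t=\bE^1_\La\big(e^{tM_\La}\mid\text{bonds}\big)=\exp\Big(bt|C_\partial|+\sum_Cg(t|C|)\Big)\ge1.
\]
Here $C_\partial$ is the set of sites of $\La$ connected to $\La^c$, and $C$ runs over the other clusters. The function $F_t$ is increasing in the bonds.

With arbitrary spins outside $\La$, the bond law is the wired law conditioned on a decreasing event. This has two standard consequences. First,
\begin{equation}\label{bc}
\bE\big(e^{tM_\La}\mid\sigma_{\La^c}\big)\le\bE^1_\La e^{tM_\La}\qquad(t\ge0).
\end{equation}
Second, couple the bonds monotonically with the wired ones while exploring the wired boundary cluster. Outside that cluster, bonds and colors can be taken equal. So for $U\subset\La$, the laws of spins and bonds in $U$ under any two boundary conditions are at total variation distance at most
\begin{equation}\label{mix}
2\,\bP^1_\La(U\lr\La^c).
\end{equation}

Let $\La$ be a union of $j$ cubes, and suppose that $2jAst\le1$. By the inequalities of Jensen and H\"older, \eqref{bc} and (S2),
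\begin{equation}\label{density}
\bE^1_\La(F_t-1)^2\le\bE^1_\La e^{2tM_\La}-1\le2^{2jAst}-1.
\end{equation}

\begin{lemma}\label{moments}
There is a constant $\eta_0>0$ such that, for $0\le t\le\eta_0/s$, all cubes $\De,\De'$ and all integers $k,q\ge1$,
\[
\bP_t(\De\lr\De')\le Ce^{-c\dist(\De,\De')/L},\qquad\Big\|\sum_{x\in\De}|C_x|^k\Big\|_{L^q(\bP_t)}\le C_{k,q}\,s^{k+1}.
\]
\end{lemma}

\begin{proof}
Take $r$ to be a large constant multiple of $L$, and then $\eta_0$ small. By (S1) and \eqref{density}, $\bP^1_{\La_{2r},t}(\La_r\lr\La_{2r}^c)$ is as small as we wish. It bounds the conditional probability of this crossing given the bonds outside. A path of diameter $R$ gives a $*$-connected chain of at least $cR/r-C$ crossed translates of the annulus, of which a fixed fraction are pairwise separated. Counting chains proves the first bound.

Let $Y_\De=\sum_C|C\cap\De|^2$. It is at most the increasing local variable $Y^1_\De$ obtained by merging all clusters that leave $\De$. Since $\bE^1_\De(M_\De^2\mid\text{bonds})\ge Y^1_\De/Q$, (S2) and \eqref{density} give
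\begin{equation}\label{Y}
\|Y_\De\|_q\le C_qs^2.
\end{equation}
By domination this holds under $\bP_t$ and under $\bP^1_\La$ for every $\La\supset\De$. Now
\[
\sum_{x\in\De}|C_x|^k=\sum_C|C\cap\De|\,|C|^k\le\sum_{\De_1,\dots,\De_k}\big(Y_\De Y_{\De_1}\cdots Y_{\De_k}\big)^{1/2}\prod_{j=1}^k\one\{\De\lr\De_j\}.
\]
H\"older's inequality, \eqref{Y} and the first bound finish the proof.
\end{proof}

In particular, $\bE_t|C_0|^k\le C_ks^{k+1}/L^d$. Combining this with (S3) and $(\bE|C_0|^2)^2\le\bE|C_0|\,\bE|C_0|^3$, we obtain
\begin{equation}\label{chi}
\chi\asymp s^2/L^d.
\end{equation}

Let $\De=[0,L)^d$ and $X=\sum_{x\in\De}|C_x|$. Let $X^{(k)}$ be the same sum, with clusters computed from the bonds inside $\La_{kL}$. The two differ only if $\De\lr\La_{kL}^c$. Lemma \ref{moments} therefore gives
\begin{equation}\label{trunc}
\|X-X^{(k)}\|_{L^2(\bP_t)}\le Cs^2e^{-ck}.
\end{equation}

\begin{lemma}\label{small}
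For every $\delta>0$ there is $\eta>0$, depending only on $\delta,A,d,Q$, such that $f(t)\le(1+\delta)\chi t^2/2$ for $0\le t\le\eta/s$.
\end{lemma}

\begin{proof}
Let $k'\ge2k$ and $\La=\La_{k'L}$. The variable $X^{(k)}$ is increasing. By \eqref{Y}, its $L^2$ norm is at most $Ck^ds^2$ under both $\bP$ and $\bP^1_\La$. Using \eqref{mix} and (S1), we get
\[
\bE_tX^{(k)}\le\bE^1_\La\big(F_tX^{(k)}\big)\le\bE X^{(k)}+Ck^ds^2\big(e^{-ck'}+\|F_t-1\|_2\big).
\]
Choose $k$ large, then $k'$ large, and then $\eta$ small. By \eqref{density}, \eqref{chi} and \eqref{trunc}, $\bE_t|C_0|\le(1+\delta/2)Q\chi$ for $t\le\eta/s$.

We have $g'(0)=0$ and $g''(0)=1/Q$, and $g'''$ is bounded. Hence, for almost every $t\le\eta/s$,
\[
f'(t)=\bE_t\,g'(t|C_0|)\le\frac tQ\bE_t|C_0|+Ct^2\bE_t|C_0|^2\le\Big(1+\frac\delta2+C\eta\Big)\chi t.
\]
Decrease $\eta$ if necessary and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
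Whether $B_i$ is good is determined within distance $\ell/2+1$ of $B_i$. By \eqref{mix} and (S1), we may work under $\bP$, at a cost $Ce^{-cn}$. By Lemma \ref{moments}, the diameter condition fails with probability at most $Ce^{-cn}$.

For a cube $\De$, put $X_{\De,a}=\sum_{x\in\De}\one\{\sigma_x=a\}|C_x|$. Its mean is $\chi L^d$ and its $L^4$ norm is at most $Cs^2$. For two cubes at distance $r\ge CL$, truncate both variables at distance $r/10$ as in \eqref{trunc}, and apply \eqref{mix}. This gives
\[
|\operatorname{Cov}(X_{\De,a},X_{\De',a})|\le Cs^4e^{-cr/L}.
\]
The sum of $X_{\De,a}$ over the cubes meeting $B_i$ thus has mean at most $(1+C/n)\chi\ell^d$ and variance at most $Cn^ds^4$. Since $\chi\ell^d\asymp n^ds^2$, Chebyshev's inequality proves the theorem.
\end{proof}

\section{The mean field functional}

We prove Theorem \ref{mf}. In a finite box with free boundary conditions,
\begin{equation}\label{FK}
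\bE\exp\Big(h\cdot\sum_x\xi_x\Big)=\bE\exp\Big(\sum_C\psi(|C|h)\Big).
\end{equation}

\begin{lemma}\label{vertex}
For $h\in E$ we have $\psi(h)\le g(|h|)$, with equality only if $h=|h|e_a$ for some $a$. Consequently $p(h)\le f(|h|)$.
\end{lemma}

\begin{proof}
Let $t=|h|>0$. Each coordinate of $h$ is at most $bt$. The vector $te_1$ has one coordinate equal to $bt$ and the others equal to $-t/(Qb)$.

Let $R$ be the quadratic polynomial that agrees with $\exp$ at $bt$ and is tangent to it at $-t/(Qb)$. Since $\exp'''>0$, we have $e^z\le R(z)$ for $z\le bt$, with equality only at these two points. The sum $\sum_aR(h_a)$ depends only on $\sum_ah_a=0$ and on $|h|$, so it equals $Qe^{g(t)}$. Equality forces every coordinate to take one of the two values, and then exactly one coordinate equals $bt$.
\end{proof}

\noindent{\bf The cubic term.} Because $Q\ge3$,
\[
g'''(0)=\frac{(Q-1)^3-(Q-1)}{Q^4b^3}>0.
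\]
Hence $g(t)\ge t^2/(2Q)+ct^3-Ct^4$ for all $t\ge0$. Jensen's inequality in \eqref{FK}, (S3) and Lemma \ref{moments} give
\[
f(t)\ge\bE\,\frac{g(t|C_0|)}{|C_0|}\ge\frac{\chi t^2}2+L^{-d}\big(c(st)^3-C(st)^4\big).
\]
Take $t_1$ to be a small constant times $1/s$. By \eqref{chi}, there is $\delta\in(0,\frac12]$ with $f(t_1)\ge(1+4\delta)\chi t_1^2/2$. This fixes $\delta$, and gives $\Pmf(\ka_1)\ge\delta\chi t_1^2\ge cL^{-d}$.

\medskip\noindent{\bf Small and large fields.} Fix $\eta<1$ by Lemma \ref{small}. By (S4) and \eqref{chi}, we can fix $\eta'>1$ such that $f(t)\le\chi t^2/4$ for $t\ge\eta'/s$. Since $1/\ka\ge(1+2\delta)\chi$, part (b) follows when $s|h|\notin[\eta,\eta']$.

The function $f$ is nondecreasing on $[0,\infty)$. So the same bounds give $f(t)\le C\chi t^2$ and $f(t)\le AL^{-d}(1+(st)^{3/2})$ for all $t\ge0$. This completes the proof of (a).

\medskip\noindent{\bf The remaining directions.} Let $h=te$, where $st\ge\eta$ and $e$ is a unit vector at distance at least $\frac1{10}$ from every $e_a$. Let $\rho\in(0,\eta]$ be a small constant.

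The ratio $\psi(ze)/g(z)$ extends continuously to $z\in[\rho,\infty]$. It is less than $1$ there: for finite $z$ by Lemma \ref{vertex}, and at infinity because all coordinates of $e$ are less than $b$. By compactness it is at most $1-c_\rho$, uniformly in $e$. For $z\le\rho$ we have $g(z)\le C_2\rho^2g(z/\rho)$, with $C_2$ depending only on $Q$. Therefore
\[
\psi(ze)\le(1-c_\rho)\,g(z)+c_\rho C_2\rho^2g(z/\rho)\qquad(z\ge0).
\]
If $C_2\rho^2\le1$, H\"older's inequality in \eqref{FK} yields
\[
p(h)\le(1-c_\rho)f(t)+c_\rho C_2\rho^2f(t/\rho).
\]
By (S4), $\rho^2f(t/\rho)\le A(\rho/\eta)^{1/2}L^{-d}(st)^2$. Fix $\rho$ so that $C_2\rho^2f(t/\rho)\le\chi t^2/4$. Since $f(t)\le t^2/(2\ka)+\Pmf(\ka)$ and $\chi\le1/\ka$, we get
\[
W(h)\ge c_\rho\Big(\frac{t^2}{4\ka}+\Pmf(\ka)\Big).
\]
This proves (b).\qed

\section{Large deviation estimates}

We prove Theorem \ref{ld}. The following properties of the kernels are checked in Appendix A.
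\begin{enumerate}
\item[(K1)] On $T$, the operator $K$ is symmetric, fixes constants and satisfies $0\le K\le1$. It is a reflection positive covariance for the planes separating cells.
\item[(K2)] $K(x,y)\ge c\ell^{-d}$ for $x\in B_i^+$ and $y\in B_i$.
\item[(K3)] For each $\alpha\in(0,1)$ and all large $T$, with $C$ independent of $\alpha$,
\[
\det\big(1-(1-\alpha)K-\tfrac12K(1-K)\big)\ge e^{-C|T|/\ell^d}.
\]
\item[(K4)] For some constant $\lambda>0$ and all $x\in\Z^d$,
\[
\sum_j\ell^d\max_{y\in B_j}K(x,y)\,e^{\lambda(1+|x-y|/\ell)}\le1+\delta/2.
\]
\end{enumerate}

A Gaussian measure with reflection positive covariance is reflection positive \cite{GJ}. The measure $\bP_T$ is reflection positive for all planes between sites. Hence \eqref{nu} is reflection positive for the planes separating cells.

Tile $T$ by $N=|T|/(3\ell)^d$ blocks $B_i^+$. Let $F\ge0$ be a function of one block, invariant under its reflections, and let $F_i$ be its translates. The chessboard estimate \cite{FILS} states that, for any set $I$ of blocks of the tiling,
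\begin{equation}\label{chess}
\nu_T\Big(\prod_{i\in I}F_i\Big)\le\nu_T\Big(\prod_{\text{all }i}F_i\Big)^{|I|/N}.
\end{equation}
The function $F$ may also depend on the short bonds inside the block, since these can be averaged out given $\sigma$.

\medskip\noindent{\bf Comparison with mean field.} The pressure of the reference model on $T$ converges to $p(h)$ uniformly in $h$. The chessboard estimate for $\bP_T$, with single sites as blocks, therefore gives
\begin{equation}\label{site}
\bE_T\,e^{\langle\phi,\xi\rangle}\le\exp\Big(\sum_xp(\phi_x)+o(|T|)\Big),
\end{equation}
uniformly in $\phi$. By (K1), $\frac\ka2\langle\xi,K\xi\rangle\ge h\cdot\sum_x\xi_x-|T||h|^2/(2\ka)$ for every $h\in E$. Hence
\begin{equation}\label{Zlow}
Z_T\ge\exp\big(|T|\Pmf(\ka)-o(|T|)\big).
\end{equation}

Define
\[
\cD(\phi)=\langle\phi,(1-K)\phi\rangle=\frac12\sum_{x,y}K(x,y)|\phi_x-\phi_y|^2,\qquad\cF(\phi)=\sum_xW(\phi_x)+\frac{\cD(\phi)}{2\ka}.
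\]
By (K3), for each $\alpha\in(0,1)$ and all large $T$,
\begin{equation}\label{gauss}
\int G(d\phi)\exp\Big(\frac{(1-\alpha)\|\phi\|^2}{2\ka}+\frac{\cD(\phi)}{4\ka}\Big)\le e^{CN}.
\end{equation}
Since $p(h)\le|h|$, we have $|h|^2/(2\ka)\le2W(h)+2\ka$. Choose $\alpha\le\frac14$ with $2\alpha\ka\le\ell^{-d}$. Then
\[
\sum_xp(\phi_x)+\frac{\cF(\phi)}2\le|T|\big(\Pmf(\ka)+\ell^{-d}\big)+\frac{(1-\alpha)\|\phi\|^2}{2\ka}+\frac{\cD(\phi)}{4\ka}.
\]
Together with \eqref{site}--\eqref{gauss}, this proves \eqref{pressure}. It also shows that, for large $T$,
\begin{equation}\label{expF}
\nu_T\big(e^{\cF/2}\big)\le e^{CN}.
\end{equation}

\medskip\noindent{\bf The cost of a block.} Now let $\ka\le\ka_1$, so that $\ell^d/(\ka s^2)\ge cn^d$. Put
\[
\cC_i=\frac1\ka\min_{h\in V}\sum_{x\in B_i^+}|\phi_x-h|^2,\qquad U(\phi)=\sum_x\dist(\phi_x,V)^2.
\]
Theorem \ref{mf}(b) gives $W(h)\ge c\dist(h,V)^2/\ka$ for all $h$. To bound $\cC_i$, take for $h$ a point of $V$ nearest to $\phi_y$, and average over $y\in B_i$. Using (K2) and summing over the tiling, we get
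\begin{equation}\label{cost}
\ka\sum_i\cC_i\le C\big(U(\phi)+\cD(\phi)\big)\le C'\ka\,\cF(\phi).
\end{equation}
So \eqref{chess} and \eqref{expF} imply
\begin{equation}\label{expC}
\nu_T\Big(\exp\Big(c\sum_{i\in I}\cC_i\Big)\Big)\le e^{C|I|}.
\end{equation}

Let $h\in V_a$ attain the minimum in $\cC_i$. Every cell $B_j\subset B_i^+$ satisfies
\begin{equation}\label{avg}
\dist(\bar\phi_j,V_{\tau_j})^2\le|\bar\phi_j-h|^2\le\ka\,\ell^{-d}\cC_i.
\end{equation}
If $B_i$ is mixed, some $\tau_j$ differs from $a$. Then $2|\bar\phi_j-h|\ge\dist(V_a,V_{\tau_j})\ge c/s$, so $\cC_i\ge cn^d$. By \eqref{expC},
\begin{equation}\label{mixed}
\nu_T(B_i\text{ is mixed for all }i\in I)\le\big(Ce^{-cn^d}\big)^{|I|}.
\end{equation}

Given $\sigma$, the field $\phi$ is Gaussian with mean $\ka K\xi$ and covariance $\ka K$. Hence $\nu_T(|\bar\phi_i-\zeta_i|^2)\le Q\ka\ell^{-d}$. With \eqref{expC} and \eqref{avg}, this proves (b).

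\medskip\noindent{\bf Low cells.} If $B_i$ is low, then $|\bar\phi_i|\le|\bar\phi_i-h|$, so $|h|\le2|\bar\phi_i-h|$. By \eqref{avg}, $\sum_{x\in B_i^+}|\phi_x|^2\le C\ka\,\cC_i$. Let $\mathcal L$ be the event that all central cells of the tiling are low. By \eqref{cost},
\begin{equation}\label{low}
\|\phi\|^2\le C\big(U(\phi)+\cD(\phi)\big)\le C'\ka\,\cF(\phi)\qquad\text{on }\mathcal L.
\end{equation}

Suppose first that $\ka=\ka_1$. By Theorem \ref{mf}, every site satisfies $W(\phi_x)\ge cL^{-d}$ or $|\phi_x|\ge\eta/s$. Then \eqref{low} gives $\cF\ge c|T|L^{-d}$ on $\mathcal L$. Part (c) follows from \eqref{expF} and \eqref{chess}.

Return to $\ka\le\ka_1$, and let $q\in(1,2]$ be a constant close to $1$. We have $U(\phi)\le2U(q\phi)+2(q-1)^2\|\phi\|^2$. So \eqref{low} gives, on $\mathcal L$,
\[
\frac1q\sum_xW(q\phi_x)+\frac{\cD(\phi)}{4\ka}\ge\frac{c_1\|\phi\|^2}{\ka},
\]
where $c_1\in(0,1)$ does not depend on $q$. If also $q\le1+c_1$, then on $\mathcal L$
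\begin{equation}\label{slack}
\frac1q\sum_xp(q\phi_x)\le|T|\Pmf(\ka)+\frac{(1-c_1)\|\phi\|^2}{2\ka}+\frac{\cD(\phi)}{4\ka}.
\end{equation}

Let $\mathcal B$ be the event that no central cell of the tiling is good. Theorem \ref{lln} and successive conditioning give $\bP_T(\mathcal B)\le(Cn^{-d})^N$. By H\"older's inequality,
\[
\bE_T\big(e^{\langle\phi,\xi\rangle}\one_{\mathcal B}\big)\le\big(\bE_T\,e^{q\langle\phi,\xi\rangle}\big)^{1/q}(Cn^{-d})^{(1-1/q)N}.
\]
Integrate over $\mathcal L$, using \eqref{site}--\eqref{gauss} and \eqref{slack}. We obtain $\nu_T(\mathcal L\cap\mathcal B)\le(Cn^{-c})^N$. By \eqref{chess},
\begin{equation}\label{lowbad}
\nu_T(B_i\text{ is low and not good for all }i\in I)\le(Cn^{-c})^{|I|}.
\end{equation}

Finally, in any finite set of defects, a fraction at least $3^{-d}/2$ are of the same kind and are central cells of the same tiling. A union bound over such subsets, with \eqref{mixed} and \eqref{lowbad}, proves (a).\qed

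\section{Peierls estimate and absence of percolation}

\begin{lemma}\label{peierls}
There is a constant $C_0$ such that, for any $u>0$, condition \eqref{cond} with $\bar\ga$ small enough implies
\[
\nu(\text{all boxes of }I\text{ are marked})\le u^{|I|}
\]
for every finite set $I$ of boxes and every $\ka\in(0,\ka_1]$.
\end{lemma}

\begin{proof}
By a union bound over subsets, it suffices to treat each kind of mark separately, for families in which the sets $S^+$ are disjoint.

\emph{Mark} (M1). Theorem \ref{ld}(a) gives the bound $\big(C\Gamma^dn^{-c}\big)^{|I|}$. Since $n\ge c(\log\ga^{-1})^{C_0}$, the base tends to $0$ with $\ga$ if $C_0$ is large.

\emph{Mark} (M2). Condition on the spins and the short bonds. The marks of the family are then independent. Define
\[
R(z,z')=\sum_y\ka K(z,y)\,\one\{y\text{ lies in a good cell},\ \sigma_y=\sigma_z,\ z'\in C_y\}.
\]
By the definition of a good cell and (K4),
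\[
\sum_{z'}R(z,z')\,e^{\lambda|z-z'|/\ell}\le\ka\chi(1+\delta)(1+\delta/2)\le\frac{(1+\delta)(1+\delta/2)}{1+2\delta}=:\vartheta<1.
\]
Take a path as in (M2), and erase its returns to clusters already visited. We obtain sites $z_0\in S^+,z_1,\dots,z_k$ with $|z_k-z_0|\ge D-\ell$, and distinct Kac bonds $\{z_{j-1},y_j\}$, where $y_j$ lies in a good cell and $z_j\in C_{y_j}$. So the conditional probability of (M2) is at most
\[
\sum_{z_0\in S^+}\sum_{k\ge0}\ \sum_{|z-z_0|\ge D-\ell}R^k(z_0,z)\le\frac{(5D)^de^{-\lambda(\Gamma-1)}}{1-\vartheta}.
\]
This tends to $0$ with $\ga$.

\emph{Mark} (M3). Condition on the spins. A bond with length in $(rD,(r+1)D]$, $r\ge1$, marks at most $Cr$ boxes. By (K4) and $\ka\le1/\chi\le Q$, the probabilities of all such bonds that would mark a given box sum to at most $C(rD)^de^{-\lambda\Gamma r}$.

Consider the bonds present that mark a box of $I$. Let $X$ be the total number of boxes they mark, counted with multiplicity. For fixed $w>0$ and small $\ga$, independence gives
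\[
\nu(e^{wX})\le\exp\Big(|I|\sum_{r\ge1}C(rD)^de^{(Cw-\lambda\Gamma)r}\Big)\le e^{|I|}.
\]
Hence $\nu(X\ge|I|)\le e^{(1-w)|I|}$, and $w$ is arbitrary.
\end{proof}

We recall the standard geometry of contours. The \emph{filling} of a finite contour is the complement of the infinite nearest-neighbor component of its complement. The outer $*$-boundary of the filling consists of unmarked boxes and is connected \cite{Ti}. Two fillings are either nested, or disjoint and not $*$-adjacent. At most $C^k$ possible contours of $k$ boxes have a given box in their filling.

For small $u$, Lemma \ref{peierls} then shows that almost surely all contours are finite, and each box lies in finitely many fillings. Call the complement of all fillings the \emph{sea}. It is connected, because a path can be rerouted along the outer boundaries of maximal fillings. Summing over contours gives, for every box $S$ and $r\ge0$,
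\begin{equation}\label{sea}
\nu\left(\begin{array}{c}S\text{ lies in a $*$-connected set of boxes}\\ \text{outside the sea, of diameter at least }r\end{array}\right)\le(Cu)^{r+1}.
\end{equation}
Here the diameter is measured in the lattice of boxes. By (M1), all cells in the sea have the same type, which we call $\tau_*$.

\begin{proof}[Proof of Theorem \ref{alt}]
Take $u$ to be a small constant. There are two cases.

\emph{Suppose that $\nu(\tau_*=0)\ge\frac12$.} On $\{\tau_*=0\}$, let $S$ be a box of the sea. The cells of $S^+$ are low and are not defects, so they are good. Since (M3) fails, no bond longer than $D$ has an endpoint in $S^+$. Since (M2) fails too, no path of bonds goes from $S$ to distance $D$.

So a path of diameter greater than $3D$ has no vertex in the sea. Consider the boxes that contain its vertices or meet the segments of its bonds longer than $D$. They form a $*$-connected set outside the sea. By \eqref{sea}, $\nu(\La_r\lr\La_{r'}^c,\ \tau_*=0)\le\frac16$ for some $r'$ depending only on $r$, $D$ and $d$. Since $\nu$ dominates $\PP^0$, (i) holds.

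\emph{Suppose that $\nu(\tau_*=0)<\frac12$.} By Theorem \ref{ld}(c) and \eqref{sea}, this is the case when $\ka=\ka_1$. For all $j$, \eqref{sea} gives
\[
\nu(\tau_0=\tau_j\ne0)\ge\tfrac12-Cu,\qquad\nu(\tau_0\ne\tau_j)\le Cu.
\]
Two vectors in the same $V_a$, $a\ge1$, have scalar product at least $\eta^2/(2s^2)$. All vectors of $V$ have norm at most $\eta'/s$. By Theorem \ref{ld}(b),
\[
s^2\,\nu(\zeta_0\cdot\zeta_j)\ge\frac{\eta^2}4-Cu-Cn^{-d/2}\ge\frac{\eta^2}8.
\]
On the other hand, \eqref{twopoint} gives $\limsup_{|j|\to\infty}\nu(\zeta_0\cdot\zeta_j)\le\ka^2b^2m^2$. This proves (ii).
\end{proof}

\appendix

\section{Properties of the kernels}

Both kernels are symmetric, have row sums $1$ and satisfy (K2). Both are tensor products of one-dimensional kernels.

The exponential kernel has symbol
\[
\hat K(k)=\prod_{r=1}^d\Big(1+\frac{1-\cos k_r}{\cosh\ga-1}\Big)^{-1}.
\]
The block kernel annihilates functions with mean zero on each cell. On functions constant on cells, it has symbol $\prod_r\cos^2(k_r/2)$. Thus $0\le K\le1$ in both cases.

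It now suffices to check reflection positivity in one dimension. Take a circle of length $2J$, the half $\{1,\dots,J\}$ and the reflection $y\mapsto1-y$, with sites labelled so that the reflection plane separates cells. For the exponential kernel, $K(x,1-y)$ is a positive multiple of
\[
e^{-\ga(x-\frac12)}e^{-\ga(y-\frac12)}+e^{-\ga(J+\frac12-x)}e^{-\ga(J+\frac12-y)}.
\]
For the block kernel it is a positive multiple of $\one_B(x)\one_B(y)+\one_{B'}(x)\one_{B'}(y)$, where $B$ and $B'$ are the two end cells of the half. Both matrices are positive semidefinite, which proves (K1).

For (K3), note that
\[
1-(1-\alpha)z-\tfrac12z(1-z)=(1-z)(1-z/2)+\alpha z.
\]
On $[0,1]$ this is positive and at least $(1-z)^2$. The Riemann sums for its logarithm converge, so it suffices to bound $-\int\log(1-\hat K)$. For the block kernel this integral is finite, and there are $|T|/\ell^d$ modes. For the exponential kernel, $1-\hat K\ge c|k|^2/\ga^2$ on $\{|k|\le\ga\}$, which contributes $O(\ga^d)$. Elsewhere $-\log(1-\hat K)\le C\hat K$, and $\int\hat K=(2\pi)^dK(0,0)=O(\ga^d)$.

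For the block kernel, the sum in (K4) is at most $e^{3\lambda}$, and we take $\lambda$ small. For the exponential kernel take $\lambda=a_0^2/2$, so that $\lambda/\ell\le a_0\ga$. Comparing the maximum over a cell with the average bounds the sum by
\[
e^{da_0+2\lambda}\sum_yK(0,y)\,e^{a_0\ga|y|_1}\le e^{da_0+a_0^2}(1-a_0)^{-d}.
\]
We fix $a_0$ so that this is at most $1+\delta/2$.

\section{Proof of Proposition \ref{planar}}

We use three known facts about the reference model on $\Z^2$ with $Q\in\{3,4\}$.

\begin{enumerate}
\item[(P1)] At $\beta_0$, an annulus of fixed aspect ratio contains a dual circuit with probability at least $c$, whatever the boundary conditions \cite{DST}. By monotonicity the same holds for $\beta\le\beta_0$.
\item[(P2)] For $1\le r\le r'$,
\begin{equation}\label{arm}
c\,(r/r')^{1/2}\pi(r)\le\pi(r')\le\pi(r).
\end{equation}
This is a standard consequence of the crossing estimates and quasi-multiplicativity \cite{DST,DM}. Indeed, a primal and a dual arm join the scales $r$ and $r'$ with probability at least $cr/r'$. By the FKG inequality and self-duality, this probability is at most a constant times the square of the one-arm probability.
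\item[(P3)] For $\beta_0/2\le\beta<\beta_0$, the characteristic length $L=L(\beta)$ of \cite{DM} tends to infinity as $\beta\uparrow\beta_0$. With constants independent of $\beta$, it satisfies
\[
\bP(\La_L\lr x+\La_L)\le Ce^{-c|x|/L}\quad\text{for all }x,
\]
\[
\bP(0\lr x)\ge c\,\pi(L)^2\quad\text{for }|x|\le L.
\]
The first bound is the exponential decay above $L$. The second follows from the crossing estimates and the stability of the one-arm probability below $L$. All three are proved in \cite{DM}.
\end{enumerate}

For $\beta\le\beta_0/2$, take $L=1$ and argue as in the proof of Theorem \ref{general}; the constant in (S1) is uniform by monotonicity. From now on $\beta\ge\beta_0/2$. Put $s(r)=r^2\pi(r)$ and $s=s(L)$.

\medskip\noindent\emph{Proof of} (S1). We may assume that $r\ge10L$. Let $\mathcal A=\{\La_r\lr\La_{3r/2}^c\}$. Given $\mathcal A$, by (P1), a dual circuit surrounds $\La_{3r/2+1}$ in $\La_{2r}$ with probability at least $c$. Inside the outermost such circuit the measure is free, hence dominated by $\bP$. So (P3) gives
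\[
c\,\bP^1_{\La_{2r}}(\mathcal A)\le\bP(\mathcal A)\le C(r/L)^2e^{-cr/L}.
\]

\medskip\noindent\emph{Proof of} (S3). We may assume that $L\ge4$. The event $\mathcal A=\{0\lr\La_{L/2}^c\}$ has probability at most $C\pi(L)$. By (P3), $\bE(|C_0|\one_{\mathcal A})\ge cL^2\pi(L)^2$. The Cauchy--Schwarz inequality gives $\bE|C_0|^2\ge cL^4\pi(L)^3=cs^3/L^2$.

\medskip\noindent\emph{Proof of} (S2). We prove a bound at every scale, in the spirit of the moment estimates of \cite{CGN} for the Ising model. Let $\De$ be a square of side $r$, and let $x_1,\dots,x_k\in\De$. Given the bonds, $\prod_i\xi_{x_i}\cdot e_1$ has mean zero unless each $x_i$ is connected to $\De^c$ or to some $x_j$ with $j\ne i$.

Let $\rho_i$ be the distance from $x_i$ to the nearest of these targets. The boxes $x_i+\La_{\lfloor\rho_i/3\rfloor}$ are separated from each other. Set $\pi(0)=1$. Comparison with wired boundary conditions at $\beta_0$ and \eqref{arm} give
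\[
\Big|\bE^1_\De\prod_i\xi_{x_i}\cdot e_1\Big|\le C^k\prod_i\pi(\rho_i)\le C^k\prod_i\Big(\pi(\dist(x_i,\De^c))+\sum_{j\ne i}\pi(|x_i-x_j|)\Big).
\]
Expand the product into $k^k$ terms, in each of which every index points to another index or to the boundary. By \eqref{arm}, with all sums taken over $\De$,
\begin{gather*}
\sum_x\pi(\dist(x,\De^c))\le Cs(r),\qquad\sum_x\pi(|x-y|)\le Cs(r),\\
\sum_{x,y}\pi(|x-y|)^2\le Cs(r)^2.
\end{gather*}
The first two bounds let us sum successively over the variables to which no remaining index points. Only cycles are then left. A cycle of length $j\ge2$ gives the trace of the $j$-th power of the matrix $(\pi(|x-y|))_{x,y}$. By the third bound, this trace is at most $(Cs(r))^j$.

Thus $|\bE^1_\De M_\De^k|\le(Cks(r))^k$ for all $k$. Hence, for some $A_0$ and every $r\ge1$,
\begin{equation}\label{expM}
\bE^1_\De\exp\big(|M_\De|/(A_0s(r))\big)\le2.
\end{equation}

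\medskip\noindent\emph{Proof of} (S4). Split a tiling by squares of side $r$ into four classes of non-adjacent squares. H\"older's inequality, \eqref{bc} and \eqref{expM} give $f(t)\le r^{-2}$ whenever $4A_0s(r)t\le1$.

Let $t\ge1/s$. By \eqref{arm}, $s(r)\le C(r/L)^{3/2}s$ for $r\le L$. So $r=\lfloor cL(st)^{-2/3}\rfloor$ is admissible if it is at least $1$, and then $f(t)\le CL^{-2}(st)^{4/3}$. Otherwise $(st)^{1/2}\ge cL^{3/4}\ge c/\pi(L)$, and $f(t)\le t\le CL^{-2}(st)^{3/2}$.

\medskip
Finally, $\chi$ is nondecreasing in $\beta$. It is continuous below $\beta_0$, because the measure is unique there and the exponential decay is locally uniform. It diverges at $\beta_0$, because $\chi\asymp L^2\pi(L)^2\ge cL$ by \eqref{chi} and \eqref{arm}.\qed

\begin{thebibliography}{99}

\bibitem{Ba} R. J. Baxter: {\it Potts model at the critical temperature}, J. Phys. C {\bf 6}, L445 (1973).

\bibitem{BC} M. Biskup, L. Chayes: {\it Rigorous analysis of discontinuous phase transitions via mean-field bounds}, Commun. Math. Phys. {\bf 238}, 53--93 (2003).

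\bibitem{BCC} M. Biskup, L. Chayes, N. Crawford: {\it Mean-field driven first-order phase transitions in systems with long-range interactions}, J. Stat. Phys. {\bf 122}, 1139--1193 (2006).

\bibitem{CGN} F. Camia, C. Garban, C. M. Newman: {\it Planar Ising magnetization field I. Uniqueness of the critical scaling limit}, Ann. Probab. {\bf 43}, 528--571 (2015).

\bibitem{CPO} H. W. Capel, L. W. J. den Ouden, J. H. H. Perk: {\it Stability of critical behaviour, critical-exponent renormalization and first-order transitions}, Physica A {\bf 95}, 371--416 (1979).

\bibitem{Chen} H.-B. Chen, H. Duminil-Copin, T. He, F. Jacopin, D. Krachun, I. Manolescu, J. Xia: {\it Critical exponents for planar random-cluster model with cluster-weight $q=4$}, arXiv:2605.30030 (2026).

\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, V. Tassion: {\it Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 54}, 1363--1413 (2021).

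\bibitem{DM} H. Duminil-Copin, I. Manolescu: {\it Planar random-cluster model: scaling relations}, Forum Math. Pi {\bf 10}, e23 (2022).

\bibitem{DRT} H. Duminil-Copin, A. Raoufi, V. Tassion: {\it Sharp phase transition for the random-cluster and Potts models via decision trees}, Ann. of Math. {\bf 189}, 75--99 (2019).

\bibitem{DST} H. Duminil-Copin, V. Sidoravicius, V. Tassion: {\it Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$}, Commun. Math. Phys. {\bf 349}, 47--107 (2017).

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon: {\it Phase transitions and reflection positivity I}, Commun. Math. Phys. {\bf 62}, 1--34 (1978).

\bibitem{GJ} J. Glimm, A. Jaffe: Quantum Physics. A Functional Integral Point of View, 2nd ed., Springer (1987).

\bibitem{GM} T. Gobron, I. Merola: {\it First-order phase transition in Potts models with finite-range interactions}, J. Stat. Phys. {\bf 126}, 507--583 (2007); arXiv:math-ph/0609051.

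\bibitem{Gr} G. Grimmett: The Random-Cluster Model, Springer (2006).

\bibitem{KUH} M. Kac, G. E. Uhlenbeck, P. C. Hemmer: {\it On the van der Waals theory of the vapor-liquid equilibrium I}, J. Math. Phys. {\bf 4}, 216--228 (1963).

\bibitem{KS} R. Koteck\'y, S. B. Shlosman: {\it First-order phase transitions in large entropy lattice models}, Commun. Math. Phys. {\bf 83}, 493--515 (1982).

\bibitem{LP} J. L. Lebowitz, O. Penrose: {\it Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition}, J. Math. Phys. {\bf 7}, 98--113 (1966).

\bibitem{OA} OpenAI: {\it Conformal limits of critical square-lattice random-cluster interfaces}, preprint, github.com/openai/math (2026).

\bibitem{Qian} X. Qian, Y. Deng, Y. Liu, W. Guo, H. W. J. Bl\"ote: {\it Equivalent-neighbor Potts models in two dimensions}, Phys. Rev. E {\bf 94}, 052103 (2016).

\bibitem{Sak} J. Sak: {\it Recursion relations and fixed points for ferromagnets with long-range interactions}, Phys. Rev. B {\bf 8}, 281--285 (1973).

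\bibitem{SSW} O. Schramm, S. Sheffield, D. B. Wilson: {\it Conformal radii for conformal loop ensembles}, Commun. Math. Phys. {\bf 288}, 43--53 (2009).

\bibitem{Ti} \'A. Tim\'ar: {\it Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. {\bf 141}, 475--480 (2013).

\bibitem{Wu} F. Y. Wu: {\it The Potts model}, Rev. Mod. Phys. {\bf 54}, 235--268 (1982).

\end{thebibliography}
\end{document}
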